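\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\mathrm{d}}

\title{A minimax approach to the geometric Iwatsuka effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Exner, Kalvoda and Tu\v{s}ek stated conditions under which a folded,
bent, or thin Dirichlet layer in a homogeneous magnetic field has absolutely
continuous spectrum. We give a short proof, free of resolvent estimates, of all
the parts of their theorem that the original argument supports. We do not reach
the full printed statement. For bent layers the original proof has a gap
concerning eigenvalue crossings; we close it, for any width, except when one
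asymptotic slope belongs to a countable set. For thin layers one hypothesis is
used in a corrected form.
\end{abstract}

\section{Introduction}\label{s:intro}

In a constant magnetic field a planar electron stays where it is, and its
spectrum consists of the Landau levels. Iwatsuka \cite{Iw} found that a
variation of the field along one direction can spread these levels into
absolutely continuous bands; for later work see \cite{MP,Tu,RR,Ma}. Exner,
Kalvoda and Tu\v{s}ek \cite{EKT} observed that one may keep the field constant
and curve the layer in which the particle lives. A related effect occurs in
laterally coupled layers \cite{Ex}.

The purpose of this note is to simplify the proof in \cite{EKT}, which is the
only one we know. It compares individual eigenvalue branches with the help of two
norm-resolvent convergence theorems \cite{Tu,KRT}. We use instead the fact that
an eigenvalue of the Hamiltonian belongs to the spectrum of \emph{every} fiber.
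This property passes to the limit as soon as the ordered eigenvalues converge
pointwise, and such convergence follows from the minimax principle.

Let $\Gamma(s)=(X(s),Z(s))$, $s\in\R$, be a unit-speed $C^3$ curve in the $xz$
plane, with curvature $\kappa$. Let $H$ be the magnetic Dirichlet Laplacian, with
the field $(0,0,B)$, $B>0$, in the $y$-invariant layer of halfwidth $a$ built
over $\Gamma$. We always assume that $a\|\kappa\|_\infty<1$ and that the layer
has no self-intersections. We write $\underline f_\pm$ and $\overline f_\pm$ for
the lower and upper limits of a function $f$ at $\pm\infty$.

\begin{theorem}\label{thm}
\begin{enumerate}[(i)]
\item If $X(s)\to+\infty$ as $|s|\to\infty$, or $X(s)\to-\infty$ as
$|s|\to\infty$, then $H$ is purely absolutely continuous.

\item Let $\dot X(s)=\alpha_\pm\in(0,1]$ for all large $\pm s$. Then
$\sigma_{sc}(H)=\emptyset$, and the following holds.
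\begin{enumerate}[(a)]
\item There is a countable set $\mathcal N$, depending only on $a$, $B$ and
$\alpha_-$, such that $H$ is purely absolutely continuous whenever
$\alpha_+\notin\mathcal N$.
\item Put $\beta_\pm=(1-\alpha_\pm^2)^{1/2}$. If for some $\varepsilon>0$ the
numbers $g_\pm=(\alpha_\pm^2\pm\varepsilon\alpha_\pm\beta_\pm)^{1/2}$ are real and
\begin{equation}\label{width}
Ba^2\big(\beta_+^2+\varepsilon^{-1}(\alpha_+\beta_++\alpha_-\beta_-)\big)<g_--g_+,
\end{equation}
then the sets $\sigma(H)$ and $\sigma_{ac}(H)$ coincide, also for
$\alpha_+\in\mathcal N$.
\end{enumerate}

\item Let $\dot\kappa$ be bounded, let $\underline{\dot X}_\pm>0$, and assume
either
\begin{equation}\label{T1}
\overline{\kappa^2}_+<4B\big(\underline{\dot X}_+-\overline{\dot X}_-\big)
\end{equation}
or
\begin{equation}\label{T2}
\kappa\not\equiv0,\qquad \dot X(s)\to1\ \text{ and }\ \kappa(s)\to0
\quad\text{as }s\to-\infty.
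\end{equation}
Then for each $E\in\R$ and all sufficiently small $a$, the spectrum of $H$ below
$E+(\pi/2a)^2$ is purely absolutely continuous.
\end{enumerate}
\end{theorem}

The two ends may be interchanged, by passing to the curve $(-X(-s),Z(-s))$.
Claim (i) is that of \cite{EKT}, without their assumption on the
curvature-induced potential. In (iii) no bound on $\ddot\kappa$ is needed, and
\eqref{T2} includes their second condition for thin layers.

In two respects the theorem \emph{falls short} of the statement printed in
\cite{EKT}. First, it is asserted there that \eqref{width} implies pure absolute
continuity without exceptional slopes. The argument given yields only (ii)(b),
since it does not exclude embedded eigenvalues. Claim (ii)(a) excludes them for
$\alpha_+\notin\mathcal N$ and does not need \eqref{width}, but we leave the
remaining slopes open. Second, \eqref{T1} is their first condition for thin
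layers after an interchange of upper and lower limits has been corrected. Both
points are explained in Sec.~\ref{s:open}.

The tools are prepared in Secs.~\ref{s:prelim} and \ref{s:ac}, and the theorem is
proved in Sec.~\ref{s:classes}. The fiber decomposition and the comparison of the
two ends go back to \cite{Iw}. From \cite{EKT} we keep the idea behind (i), the
estimate leading to \eqref{width}, and the trial functions used under \eqref{T2}.
Other borrowed ideas are credited where they appear.

\section{Preliminaries}\label{s:prelim}

\subsection{The layer and its fibers}

Put $n=(-\dot Z,\dot X)$, so that $\dot n=-\kappa\dot\Gamma$, and
$S=\R\times(-a,a)$. By our assumptions $(s,v)\mapsto\Gamma(s)+vn(s)$ is a
diffeomorphism of $S$ onto a curved strip $\omega$ in the $xz$ plane. The layer
is $\{(x,y,z):(x,z)\in\omega\}$, and
$H=-\partial_x^2+(-i\partial_y+Bx)^2-\partial_z^2$. All operators are defined by
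their quadratic forms with Dirichlet conditions, and $\langle\psi,T\psi\rangle$
denotes the form of $T$.

We take the Fourier transform in $y$ and call the dual variable $-Bt$. This shows
that $H$ is unitarily equivalent to
\[
\int_\R^\oplus H[t]\,\dd t,\qquad
H[t]=-\Delta+B^2(x-t)^2\quad\text{in }L^2(\omega).
\]
The fibers share the form domain
$Q=\{\psi\in H^1_0(\omega):x\psi\in L^2(\omega)\}$. In all the cases of the
theorem $|X(s)|\to\infty$ as $|s|\to\infty$, so the sets $\omega\cap\{|x|<R\}$
are bounded. By Rellich's theorem $Q$ embeds compactly in $L^2(\omega)$, and
$H[t]$ has compact resolvent.

\subsection{Eigenvalues depending on a parameter}

For a lower bounded operator $T$ with compact resolvent, let
$\lambda_1(T)\le\lambda_2(T)\le\dots$ be its eigenvalues, repeated according to
multiplicity. We use two standard facts.

\begin{enumerate}[(A)]
\item \emph{The Kato--Rellich theorem}
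\cite[Thm~VII.3.9 and Rem.~VII.4.22]{Ka}. Let $q_p$ be closed, symmetric, lower
bounded forms on a common dense domain, depending polynomially on $p$ in an open
interval, and let the associated operators have compact resolvents. Then there is
an orthonormal basis of eigenfunctions $\psi_j(p)$, $j\in\N$, with eigenvalues
$\mu_j(p)$, all real analytic on the whole interval. The Feynman--Hellmann
formula $\mu_j'=(\partial_pq_p)[\psi_j]$ holds. The branches $\mu_j$ may cross.

\item If $\lambda_m(T_j)\to\lambda_m(T)$ for each $m$, and if
$e_j\in\sigma(T_j)$ converge to $e\in\R$, then $e\in\sigma(T)$. Indeed, choose
$N$ with $\lambda_N(T)>e$. For large $j$ we have $e_j=\lambda_m(T_j)$ with some
$m<N$, and one value of $m$ occurs infinitely often.
\end{enumerate}

\section{A criterion for absolute continuity}\label{s:ac}

\subsection{Eigenvalues common to all fibers}

\begin{lemma}\label{l:crit}
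We have $\sigma_{sc}(H)=\emptyset$ and
\[
\sigma_p(H)\subset\bigcap_{t\in\R}\sigma(H[t]),\qquad
\sigma(H)=\overline{\bigcup_{t\in\R}\sigma(H[t])}.
\]
\end{lemma}

\begin{proof}
By (A), $H$ is unitarily equivalent to the orthogonal sum of the operators of
multiplication by the branches $\mu_j(t)$ in $L^2(\R)$. A non-constant branch has
isolated critical points, so its summand is absolutely continuous. A constant
branch gives an eigenvalue of $H$, which is then an eigenvalue of every fiber.
\end{proof}

\subsection{Localization}

The limits $t\to\pm\infty$ will all be obtained from the next lemma, a
consequence of the IMS localization formula \cite[Sec.~3.1]{CFKS}.

\begin{lemma}\label{l:loc}
Let $T_i=-\Delta+W_i$, $i=1,2$, be operators with compact resolvents on open sets
$\omega_i\subset\R^d$, with $W_i$ continuous on $\R^d$ and bounded below. Let
$D_r$ be the open ball of radius $r$ about a fixed point. Suppose that
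$\omega_1\cap D_{3R}=\omega_2\cap D_{3R}$, that $W_1\ge W_2$ on this set, and
that $W_1\ge M$ on $\omega_1\setminus D_R$. Then for all $m$,
\[
\lambda_m(T_1)+(\pi/2R)^2\ge\min\{\lambda_m(T_2),M\}.
\]
\end{lemma}

\begin{proof}
Let $\vartheta$ equal $0$ in $D_R$ and $\pi/2$ outside $D_{2R}$, and be linear in
the radius in between. For $\psi$ in the form domain of $T_1$ put
$\psi_1=\psi\cos\vartheta$ and $\psi_2=\psi\sin\vartheta$. Then $\psi_1$ lies in
the form domain of $T_2$, and
$|\nabla\psi_1|^2+|\nabla\psi_2|^2=|\nabla\psi|^2+|\nabla\vartheta|^2|\psi|^2$.
Hence
\[
\langle\psi,T_1\psi\rangle+(\pi/2R)^2\|\psi\|^2
\ge\langle\psi_1,T_2\psi_1\rangle+M\|\psi_2\|^2 .
\]
The span of the first $m$ eigenfunctions of $T_1$ contains a unit vector $\psi$
for which $\psi_1$ is orthogonal to the first $m-1$ eigenfunctions of $T_2$.
Insert it and use $\|\psi_1\|^2+\|\psi_2\|^2=1$.
\end{proof}

\section{The three classes of layers}\label{s:classes}

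\subsection{Folded layers}

If $X\to+\infty$ at both ends, then $x\ge c$ on $\omega$ for some $c$, and
$H[t]\ge B^2(c-t)^2$ for $t<c$. No number can thus lie in the spectra of all the
fibers. The other case is symmetric, and Lemma~\ref{l:crit} gives claim (i).

\subsection{Flat layers}

Let the axis of a straight strip have $\dot X=\alpha\in(0,1]$, and put
$\beta=(1-\alpha^2)^{1/2}$. Measure $s$ from the point of the axis where $x=t$,
and reverse $v$ if necessary. Every fiber then becomes the same operator,
\[
H_\alpha=-\partial_s^2-\partial_v^2+B^2(\alpha s-\beta v)^2
\quad\text{in }L^2(S).
\]
To see that its eigenvalues move with the slope, we follow a branch into a
degenerate limit and control it by the Feynman--Hellmann formula. This is in the
spirit of Hillairet and Judge \cite{HJ}.

\begin{lemma}\label{l:flat}
For every $\lambda$, the set $\{\alpha\in(0,1]:\lambda\in\sigma(H_\alpha)\}$ is
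countable.
\end{lemma}

\begin{proof}
In the variable $r=\alpha s$ the form of $H_\alpha$ reads
\[
q_\beta[\psi]=(1-\beta^2)\|\partial_r\psi\|^2+\|\partial_v\psi\|^2
+B^2\|(r-\beta v)\psi\|^2 .
\]
Its domain $Q_0=\{\psi\in H_0^1(S):r\psi\in L^2(S)\}$ embeds compactly in
$L^2(S)$, and (A) applies for $\beta\in(-1,1)$. If the set were uncountable, one
branch would equal $\lambda$ identically. Its derivative would vanish, so the
corresponding normalized eigenfunctions $\psi_\beta$ would satisfy
\[
\beta\|\partial_r\psi_\beta\|^2
=-B^2\langle v\psi_\beta,(r-\beta v)\psi_\beta\rangle\le Ba\sqrt\lambda .
\]
Together with $q_\beta[\psi_\beta]=\lambda$, this bounds $\psi_\beta$ in $Q_0$ as
$\beta\to1$. A subsequence converges, weakly in $Q_0$ and strongly in $L^2(S)$,
to a unit vector $\psi\in Q_0$ which solves
\[
-\partial_v^2\psi+B^2(r-v)^2\psi=\lambda\psi
\]
in the sense of distributions. For almost every $r$, the function
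$\psi(r,\cdot)$ solves this ordinary differential equation and vanishes at
$v=\pm a$. Let $w_r$ be the solution with $w_r(-a)=0$ and $w_r'(-a)=1$. The
function $r\mapsto w_r(a)$ is entire, and it is positive once
$B(r-a)>\sqrt\lambda$, so its zeros are isolated. Thus $\psi=0$ almost
everywhere, a contradiction.
\end{proof}

\subsection{Bent layers with flat ends}

\begin{proposition}\label{p:ends}
In case (ii), $\lambda_m(H[t])\to\lambda_m(H_{\alpha_\pm})$ as $t\to\pm\infty$,
for every $m$.
\end{proposition}

\begin{proof}
Consider the upper sign. In some half-plane $\{x>c\}$ the set $\omega$ coincides
with a straight strip $\omega_+$, whose fibers are unitarily equivalent to
$H_{\alpha_+}$. Center the balls at the point of its axis where $x=t$, and put
$M=\lambda_m(H_{\alpha_+})+1$. For every sufficiently large $R\ge2$ we have
$B^2(x-t)^2\ge M$ on $\omega_+\setminus D_R$, whatever $t$ is. Fix such an $R$.
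For large $t$ the same bound holds on $\omega\setminus D_R$, and
$D_{3R}\subset\{x>c\}$. Lemma~\ref{l:loc}, applied in both directions, gives
$|\lambda_m(H[t])-\lambda_m(H_{\alpha_+})|\le(\pi/2R)^2$.
\end{proof}

By Lemma~\ref{l:crit} and (B) it follows that
\begin{equation}\label{incl}
\sigma_p(H)\subset\sigma(H_{\alpha_+})\cap\sigma(H_{\alpha_-}).
\end{equation}
Let $\mathcal N$ be the set of those $\alpha\in(0,1]$ for which
$\sigma(H_\alpha)$ meets the countable set $\sigma(H_{\alpha_-})$. By
Lemma~\ref{l:flat} it is countable, and this proves (ii)(a).

For (ii)(b), the inequality $2|sv|\le\varepsilon s^2+a^2/\varepsilon$ on $S$
gives
\[
(\alpha_+s-\beta_+v)^2\le g_+^2s^2+a^2(\beta_+^2+\alpha_+\beta_+/\varepsilon),
\qquad
(\alpha_-s-\beta_-v)^2\ge g_-^2s^2-a^2\alpha_-\beta_-/\varepsilon .
\]
The eigenvalues of $-\Delta+B^2g^2s^2$ in $L^2(S)$ are $(2j-1)Bg+(l\pi/2a)^2$,
$j,l\in\N$. Each grows by at least $B(g_--g_+)$ when $g$ goes from $g_+$ to
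$g_-$. Hence \eqref{width} implies
$\lambda_m(H_{\alpha_+})<\lambda_m(H_{\alpha_-})$ for all $m$, and none of the
continuous functions $t\mapsto\lambda_m(H[t])$ is constant. By
Lemma~\ref{l:crit}, $\sigma(H)$ has no isolated points. It is the union of the
closed set $\sigma_{ac}(H)$ and the locally finite set $\sigma_p(H)$, so it
equals $\sigma_{ac}(H)$.

\subsection{Thin layers}

Assume the hypotheses of (iii). The effective operator of \cite{KRT} has the
fibers
\[
h[t]=-\partial_s^2+B^2(X(s)-t)^2-\tfrac14\kappa(s)^2\quad\text{in }L^2(\R).
\]
They have compact resolvents, and their eigenvalues $\nu_m(t)=\lambda_m(h[t])$
are simple, as always on the line. By (A), each $\nu_m$ is analytic. We first
need a two-sided bound of the kind familiar for thin waveguides \cite{DE}.

\begin{lemma}\label{l:thin}
For fixed $m$ and $t$, we have $\lambda_m(H[t])-(\pi/2a)^2\to\nu_m(t)$ as
$a\to0$.
\end{lemma}

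\begin{proof}
The coordinates $(s,v)$ have the Jacobian $f=1-v\kappa$. After the unitary
substitution $\psi=f^{-1/2}\phi$ and an integration by parts in $v$, the form of
$H[t]$ becomes
\[
\int_S\Big(|\partial_v\phi|^2
+\frac1{f^2}\Big|\partial_s\phi+\frac{v\dot\kappa}{2f}\phi\Big|^2
+B^2(X-t-v\dot Z)^2|\phi|^2-\frac{\kappa^2}{4f^2}|\phi|^2\Big)\,\dd s\,\dd v
\]
on $\{\phi\in H^1_0(S):X\phi\in L^2(S)\}$. Since $|v|<a$ and $\kappa$,
$\dot\kappa$, $\dot Z$ are bounded, for small $a$ this differs from the form of
$-\partial_v^2+h[t]$ by at most
\[
Ca\big(\|\partial_s\phi\|^2+B^2\|(X-t)\phi\|^2+\|\phi\|^2\big)
\le Ca\,\langle\phi,(h[t]+k)\phi\rangle ,
\]
where $k=1+\frac14\|\kappa\|_\infty^2$ and $C$ does not depend on $a$. So $H[t]$
lies between two operators with separated variables, whose eigenvalues are
\[
(l\pi/2a)^2+\nu_j(t)\pm Ca\,(\nu_j(t)+k),\qquad j,l\in\N .
\]
For small $a$ the lowest $m$ of these have $l=1$ and $j=1,\dots,m$. The minimax
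principle finishes the proof.
\end{proof}

\begin{lemma}\label{l:eff}
None of the functions $\nu_m$ is constant.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{asym}
(2m-1)B\,\underline{\dot X}_\pm-\tfrac14\overline{\kappa^2}_\pm
\le\liminf_{t\to\pm\infty}\nu_m(t)
\le\limsup_{t\to\pm\infty}\nu_m(t)\le(2m-1)B\,\overline{\dot X}_\pm .
\end{equation}
These bounds are due to Tu\v{s}ek \cite{Tu}; for an approach by harmonic
approximation see \cite{RR}. We derive them from Lemma~\ref{l:loc}, for the upper
sign.

Let $0<b_1\le\dot X\le b_2$ and $\kappa^2\le4w$ on a half-line $[s_0,\infty)$.
Outside this half-line $X$ is bounded above. For large $t$ take $s_t>s_0$ with
$X(s_t)=t$. On the half-line the potential of $h[t]$ lies between
\[
B^2b_1^2(s-s_t)^2-w\qquad\text{and}\qquad B^2b_2^2(s-s_t)^2 .
\]
Put $M=(2m-1)Bb_2+1$. If first $R\ge2$ and then $t$ are taken large enough, all
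three potentials exceed $M$ for $|s-s_t|\ge R$, and $s_t-3R>s_0$. Two
applications of Lemma~\ref{l:loc} give
\[
(2m-1)Bb_1-w-(\pi/2R)^2\le\nu_m(t)\le(2m-1)Bb_2+(\pi/2R)^2,
\]
and \eqref{asym} follows.

Under \eqref{T1}, the bounds \eqref{asym} show that
$\limsup_{t\to-\infty}\nu_m(t)<\liminf_{t\to+\infty}\nu_m(t)$. Under \eqref{T2}
they show that $\nu_m(t)\to(2m-1)B$ as $t\to-\infty$. On the other hand,
$|\dot X|\le1$ implies
\[
h[X(0)]\le-\partial_s^2+B^2s^2-\tfrac14\kappa^2 .
\]
Test this on the span of the first $m$ eigenfunctions of
$-\partial_s^2+B^2s^2$. Its nonzero elements have finitely many zeros and
$\kappa\not\equiv0$, so $\nu_m(X(0))<(2m-1)B$.
\end{proof}

Suppose now that (iii) fails for some $E$. By Lemma~\ref{l:crit} there are
halfwidths $a_j\to0$ and numbers $e_j\le E$ such that $e_j+(\pi/2a_j)^2$ is an
eigenvalue of every fiber of the $j$th layer. Lemma~\ref{l:thin} with $m=1$ and
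$t=0$ bounds $e_j$ from below, so we may assume that $e_j\to e\in\R$. By the same
lemma and (B), $e\in\sigma(h[t])$ for \emph{every} $t\in\R$. But the $\nu_m$ are
analytic and non-constant, so the set $\bigcup_m\{t:\nu_m(t)=e\}$ is countable.
This contradiction completes the proof of Theorem~\ref{thm}.

\section{What remains open}\label{s:open}

\subsection{Exceptional slopes}

In \cite[Sec.~IV\,C]{EKT}, pure absolute continuity is inferred from the
inequalities $\lambda_m(H_{\alpha_+})<\lambda_m(H_{\alpha_-})$. This requires a
constant branch to keep the same index $m$ for all $t$. The reason offered is
that such a branch is isolated from the rest of the spectrum. However, the result
of \cite{FS} invoked for this says that the eigenvalues of $H$ are isolated from
\emph{one another}. They may still be embedded in the continuous spectrum. For
example, each ordered eigenvalue of the analytic family
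$\mathrm{diag}(0,\tanh t)$ has a strictly larger limit at $+\infty$ than at
$-\infty$, and yet $0$ is an eigenvalue of the direct integral. In Iwatsuka's
model such crossings are impossible, because the fibers are one-dimensional and
have simple spectra. The fibers $H[t]$ may have multiple eigenvalues.

By \eqref{incl} the difficulty arises only if
$\lambda_m(H_{\alpha_+})=\lambda_{m'}(H_{\alpha_-})$ for some $m$ and $m'$.
Condition \eqref{width} does not prevent this. Indeed, the proof of
Lemma~\ref{l:thin} applies to straight strips and gives
\[
\lambda_3(H_{1/2})<\lambda_2(H_1)<\lambda_3(H_{2/3})
\]
for small $a$. Thus for $\alpha_-=1$ the set $\mathcal N$ meets
$(\frac12,\frac23)$, while \eqref{width} holds on this whole interval if $a$ is
small. For such slopes we know neither a proof that embedded eigenvalues are
absent nor an example in which one occurs.

\subsection{Curvature that does not decay}

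The first thin-layer condition of \cite[Sec.~IV\,D]{EKT} is quoted from
\cite[Prop.~3.1]{Tu}, which is deduced from \cite[Thm~1.1]{Tu}. For a field $b$
and a potential $W$, that theorem requires $\underline b_\pm>0$,
$\underline b_+\ge\overline b_-$ and
$\overline W_--\underline W_+<\underline b_+-\overline b_-$. With $b=B\dot X$ and
$W=-\kappa^2/4$, the last inequality becomes
\[
\overline{\kappa^2}_+-\underline{\kappa^2}_-
<4B\big(\underline{\dot X}_+-\overline{\dot X}_-\big).
\]
This is exactly \eqref{T1}, because $\underline{\kappa^2}_-=0$: otherwise the
tangent of $\Gamma$ would rotate indefinitely, contrary to
$\underline{\dot X}_->0$. Both papers print
$\underline{\kappa^2}_+-\overline{\kappa^2}_-$ on the left-hand side, although
the minus sign in $W$ interchanges upper and lower limits. The two versions agree
if $\kappa\to0$ at both ends. In general the printed one admits more curves, and
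these are covered neither by the argument of \cite{Tu,EKT} nor by ours.

\end{document}
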